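\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{defi}[teo]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\slo}{\underline{s}}
\newcommand{\sh}{\overline{s}}

\title[The speed of geodesics in regular covers]{Multifractal analysis of the speed of geodesics in regular covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a regular cover of a convex cocompact hyperbolic manifold, with an arbitrary deck group, and compute the Hausdorff dimension of the set of geodesic rays whose lower speed of escape is at most $\alpha$. It is given by a conditional variational principle, and it varies continuously from the critical exponent of the cover to that of the base. For rays of lower speed at least $\alpha$ we show that no such principle can hold in general: two covers of one Schottky surface can give the same drift to every invariant measure and still have different spectra. We also prove that in every infinite cover the rays escaping at a linear rate have full dimension in the limit set.
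\end{abstract}

\maketitle

\section{Introduction}

The limit set $\Lambda$ of a non-elementary Kleinian group $N$ splits according to the behaviour of geodesic rays in $M=N\backslash\Hy^d$. By a theorem of Bishop and Jones \cite{BJ}, the rays that keep returning to a compact set have endpoints forming a set of Hausdorff dimension $\delta_N$, the critical exponent of $N$. When $N$ is infinitely generated, this number can be smaller than $\dim_H\Lambda$, and the difference is due to rays that leave every compact set. It is then natural to sort the rays by the rate at which they leave.

Fix $o\in\Hy^d$, and let $\xi_t$ be the point at distance $t$ from $o$ on the ray ending at $\xi\in\Lambda$. The \emph{lower} and \emph{upper speeds} of $\xi$ are
\[
\slo(\xi):=\liminf_{t\to\infty}\frac{d(\xi_t,No)}{t},\qquad
\sh(\xi):=\limsup_{t\to\infty}\frac{d(\xi_t,No)}{t}.
\]
They lie in $[0,1]$ and do not depend on $o$. We study the sets
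\begin{gather*}
S(\alpha):=\{\xi\in\Lambda:\slo(\xi)\le\alpha\},\qquad
F(\alpha):=\{\xi\in\Lambda:\slo(\xi)\ge\alpha\},\\
J(\alpha):=\{\xi\in\Lambda:\slo(\xi)=\sh(\xi)=\alpha\}.
\end{gather*}

Up to the choice of parameter and the convention at the endpoint, the slow sets $S(\alpha)$ are the weakly recurrent limit sets of Falk and Stratmann \cite{FS}. Their estimate reads
\begin{equation}\label{eq:FS}
\delta_N\le\dim_HS(\alpha)\le(1+\alpha)\delta_N .
\end{equation}
The union of the fast sets $F(\alpha)$ over $\alpha>0$ is the \emph{linear escape limit set}. Bishop \cite{Bi} proved that $\dim_H\Lambda$ is the larger of $\delta_N$ and the dimension of this set. G\"onye \cite{Gon} showed that it has full dimension for certain surfaces and tame $3$-manifolds of bounded geometry. For escaping rays with no prescribed rate, see \cite{FM,KL,MY}.

The standard examples with $\delta_N<\dim_H\Lambda$ are regular covers. Let $N$ be a non-trivial normal subgroup of a convex cocompact group $\Gamma$. The two groups have the same limit set, of dimension $\delta_\Gamma$, and $\delta_N=\delta_\Gamma$ if and only if the deck group $G=\Gamma/N$ is amenable \cite{Br,Ro,St,DS}. The problem addressed here is to determine the dimensions of the sets above for these covers, and to decide whether they obey a conditional variational principle for the geodesic flow of the base.

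When $G$ is abelian, the position in the cover is essentially a vector of Birkhoff sums, and the methods of \cite{BSS} apply. Escape at a given speed in $\Z$-extensions of expanding maps is analysed in \cite{GJK}. For a general deck group the distance is only subadditive. Feng and Huang \cite{FH} describe the level sets of a general subadditive potential at those levels which are one-sided derivatives of its pressure at positive parameters. In our setting this leaves out the speeds below the typical one, and the intervals of speeds skipped at a phase transition. As far as we know, the exact dimension of $S(\alpha)$ for a general cover has not been determined before.

We treat both ranges, and the answers are opposite. Theorem~\ref{thm:main} shows that for every deck group $\dim_HS(\alpha)$ is the supremum of the entropies of the invariant measures of drift at most $\alpha$. It is also the Legendre transform of the exponent of a weighted Poincar\'e series. In particular the sets $S(\alpha)$ take every dimension between $\delta_N$ and $\delta_\Gamma$. The proof sharpens \eqref{eq:FS}, and it gives G\"onye's conclusion for all infinite regular covers, in every dimension.

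For the fast sets, Theorem~\ref{thm:example} gives two covers of the same surface such that each invariant measure has the same drift in both, while the dimensions of $F(\alpha)$ differ on an interval of values of $\alpha$. Hence no formula involving only the entropies and drifts of invariant measures can compute $\dim_HF(\alpha)$ for all covers. The extra dimension comes from rays that make longer and longer detours with vanishing frequency. One case concerning the exact level sets $J(\alpha)$ is left undecided, see Remark~\ref{rem:open}.

The passage from a pressure function to a conditional variational principle, through a covering argument, compact subsystems and convexity, is the scheme used for Birkhoff averages in \cite{BS,IJT}. Horseshoes are used to approximate a superadditive pressure in \cite{CPZ}. The feature particular to covers is that elements of $N$ can be inserted into a product without changing its image in $G$. This allows us to slow a geodesic down by an exact factor, although the drift is only known to be upper semicontinuous.

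\section{Notation and statement of the main theorem}

We first fix the setting and state the theorem on slow rays. We then collect the tools from ergodic theory and hyperbolic geometry that its proof uses.

\subsection{The class of covers}
Throughout, $\Gamma$ is a non-elementary, torsion-free, convex cocompact discrete group of isometries of $\Hy^d$, $d\ge2$, with limit set $\Lambda$. Cocompact groups are allowed. We fix a normal subgroup $N\neq\{1\}$ and put $G=\Gamma/N$. We use the ball model, centred at a point $o$ of the convex hull of $\Lambda$, and choose $R$ so that each point of the hull is within $R$ of $\Gamma o$.

Since $N$ is normal, the pseudo-metric $d_N(x,y):=\min_{n\in N}d(x,ny)$ is $\Gamma$-invariant. For $\gamma\in\Gamma$ write
\[
|\gamma|:=d(o,\gamma o),\qquad \|\gamma\|:=d_N(o,\gamma o)=\min_{n\in N}|\gamma n|.
\]
Both functions are subadditive, and $\|\gamma\|$ depends only on the coset $\gamma N$. The growth rate of the cover is
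\[
\delta_G:=\limsup_{r\to\infty}\frac1r\log\#\{g\in G:\|g\|\le r\}\le\delta_\Gamma .
\]

\subsection{Invariant measures and drift}
Let $\Omega$ be the set of unit tangent vectors of $\Gamma\backslash\Hy^d$ whose geodesics lift to geodesics with both endpoints in $\Lambda$. It is compact and invariant under the geodesic flow $(g_t)$. Let $\M$ be the set of invariant probability measures on $\Omega$, let $\M_e$ be the set of ergodic ones, and let $h(\mu)$ be the entropy of $\mu$ for $g_1$.

If $\tilde v(\cdot)$ is a lift of the geodesic of $v\in\Omega$, put $\phi_t(v):=d_N(\tilde v(0),\tilde v(t))$. This is a well defined continuous function, with $0\le\phi_t\le t$ and $\phi_{t+s}\le\phi_t+\phi_s\circ g_t$.

\begin{defi}
The \emph{drift} of $\mu\in\M$ is
\[
\ell(\mu):=\lim_{t\to\infty}\frac1t\int\phi_t\,{\rm d}\mu=\inf_{t>0}\frac1t\int\phi_t\,{\rm d}\mu .
\]
\end{defi}

The functions $h$ and $\ell$ are affine and upper semicontinuous, and each is the integral of its values on the ergodic components. If $\mu\in\M_e$, then $\phi_t/t\to\ell(\mu)$ almost everywhere, by Kingman's theorem. The Bowen--Margulis measure $m$ is ergodic, has entropy $\delta_\Gamma$, and is the only measure of maximal entropy \cite{Su,OP}. We call $\ell_0:=\ell(m)$ the \emph{typical speed}.

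\subsection{Main results}
For $q\ge0$ and $\alpha\ge0$ define
\[
P(q):=\inf\Big\{s\in\R:\sum_{\gamma\in\Gamma}e^{-s|\gamma|-q\|\gamma\|}<\infty\Big\},\qquad
D(\alpha):=\inf_{q\ge0}\big(P(q)+q\alpha\big).
\]

\begin{teo}\label{thm:main}
The function $D$ is continuous, concave and non-decreasing, with $D(0)=\delta_N$ and $D(\alpha)=\delta_\Gamma$ for $\alpha\ge\ell_0$. Moreover:
\begin{enumerate}
\item For every $\alpha\ge0$,
\[
\dim_HS(\alpha)=D(\alpha)=\sup\{h(\mu):\mu\in\M,\ \ell(\mu)\le\alpha\},
\]
and the supremum can be restricted to ergodic measures.
\item For every $\alpha\in[0,\ell_0]$ we have $\dim_H\{\xi\in\Lambda:\sh(\xi)=\alpha\}=D(\alpha)$.
\item Let $\alpha\in[0,\ell_0]$. If $D(\alpha)<\delta_\Gamma$, or if $G$ is amenable, then
\[
\dim_HJ(\alpha)=D(\alpha)=\sup\{h(\mu):\mu\in\M_e,\ \ell(\mu)=\alpha\}.
\]
\end{enumerate}
\end{teo}

The proof has the following two consequences.

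\begin{coro}\label{cor:gap}
We have $\dim_HS(\alpha)\le\delta_N+\alpha\delta_G/2$ for all $\alpha\ge0$. In particular,
\[
\delta_\Gamma-\delta_N\le\ell_0\,\delta_G/2 .
\]
\end{coro}

The second inequality implies $\delta_G\le\delta_\Gamma\le2\delta_N$, so the first one refines \eqref{eq:FS}. The second also refines the bound $\delta_\Gamma-\delta_N\le\delta_G/2$ of \cite{JM,Co}. It is the analogue for geodesic flows of the inequality between spectral radius, drift and growth that follows, for random walks, from the entropy bounds of Avez and Guivarc'h.

\begin{coro}[Linear escape]\label{cor:linear}
If $G$ is infinite, then $\dim_HJ(\alpha)\ge(1-\alpha)\delta_N$ for all $\alpha\in[0,1)$, and $\sup_{\alpha>0}\dim_HJ(\alpha)=\delta_\Gamma$. Thus the linear escape limit set has the same dimension as $\Lambda$.
\end{coro}

\begin{rem}\label{rem:open}
Part (3) says nothing about a non-amenable $G$ and a level $\alpha<\ell_0$ at which $D(\alpha)=\delta_\Gamma$. At such a level, parts (1) and (2) still hold, but we do not know whether $J(\alpha)$ must have full dimension.
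\end{rem}

\subsection{Dimension and entropy}
Given $\xi\in\Lambda$, take $v\in\Omega$ having a lift with forward endpoint $\xi$. An \emph{empirical limit} of $\xi$ is a weak$^*$ accumulation point of $\frac1t\int_0^t\delta_{g_sv}\,{\rm d}s$ as $t\to\infty$. The choice of $v$ does not matter, since two such orbits are asymptotic after a shift in time.

\begin{lema}\label{lem:bowen}
\begin{enumerate}
\item[(a)] Let $\mu\in\M$ and $Y\subset\Lambda$. If $\mu$-almost every vector has a lift with forward endpoint in $Y$, then $\dim_HY\ge h(\mu)$. In particular, $\dim_HJ(\ell(\mu))\ge h(\mu)$ for $\mu\in\M_e$.
\item[(b)] For $a\ge0$, the points of $\Lambda$ having some empirical limit of entropy at most $a$ form a set of dimension at most $a$.
\end{enumerate}
\end{lema}

\begin{proof}
In (a) we can replace $Y$ by $\Gamma Y$, which has the same dimension. For a $\Gamma$-invariant set $Y$, let $\Omega(Y)\subset\Omega$ consist of the vectors whose lifts have forward endpoint in $Y$. We claim that $\dim_HY$ equals Bowen's topological entropy of $\Omega(Y)$ for $g_1$.

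Take a compact set of lifts projecting onto $\Omega$. Two of its vectors which stay close up to time $k$ have forward endpoints at distance $O(e^{-k})$. Conversely, if their endpoints lie in a given ball of radius $e^{-k}$, their positions at times $0$ and $k$ lie in two sets of bounded diameter. By convexity of the distance, these vectors are covered by a number of $(k,\eps)$-Bowen balls bounded in terms of $\eps$ alone. Covers of either kind therefore give covers of the other kind, and the claim follows.

The assertions now follow from \cite[Theorems 1 and 2]{Bo}. These state that a set of full $\mu$-measure has entropy at least $h(\mu)$, and that the points having some limit of discrete time averages with entropy at most $a$ form a set of entropy at most $a$. To apply the second one, note that each empirical limit has the form $\int_0^1(g_s)_*\mu'\,{\rm d}s$, where $\mu'$ is a limit of discrete time averages with the same entropy.
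\end{proof}

We will also use the following consequence of subadditivity.

\begin{lema}\label{lem:usc}
Let $v_k\in\Omega$ and $t_k\to\infty$. If $\frac1{t_k}\int_0^{t_k}\delta_{g_sv_k}\,{\rm d}s\to\mu$, then $\mu\in\M$ and $\ell(\mu)\ge\limsup_k\phi_{t_k}(v_k)/t_k$.
\end{lema}

\begin{proof}
Invariance is standard. Cut $[0,t]$ at the times $s+jT$, $j\ge0$, and average over $s\in[0,T]$. This gives $\phi_t(v)\le2T+\frac1T\int_0^t\phi_T(g_sv)\,{\rm d}s$. Apply this to $v_k$ and $t_k$, divide by $t_k$, let $k\to\infty$, and then let $T\to\infty$.
\end{proof}

\subsection{Concatenation of geodesics}
Write $(x|y)_z$ for the Gromov product. We recall the local-to-global principle for broken geodesics, see for instance \cite[Section 3]{Gou}.

\begin{lema}\label{lem:chain}
For each $C_0$ there are $C>0$ and $L_0>4C$ with the following property. Suppose that a sequence $(x_j)$ in $\Hy^d$ satisfies $d(x_j,x_{j+1})\ge L_0$ and $(x_{j-1}|x_{j+1})_{x_j}\le C_0$ for all $j$. Then $x_j$ is within $C$ of $[x_i,x_k]$ whenever $i<j<k$. Hence
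\begin{equation}\label{eq:add}
d(x_i,x_k)\ge d(x_i,x_j)+d(x_j,x_k)-2C .
\end{equation}
In particular, an infinite or bi-infinite sequence of this kind is a quasi-geodesic, and it stays within $C$ of the ray or line with the same endpoints.
\end{lema}

Fix open subsets $U^+$ and $U^-$ of the closed ball which meet $\Lambda$ and have disjoint closures. The products $(x|y)_o$, with $x\in U^+$ and $y\in U^-$, are bounded by some $C_0$. Let $C$ and $L_0$ be the corresponding constants. We call $\gamma\in\Gamma$ \emph{admissible} if
\[
\gamma o\in U^+,\qquad\gamma^{-1}o\in U^-,\qquad|\gamma|\ge L_0 .
\]
Lemma~\ref{lem:chain} applies to the points $w_ko$, where the $w_k$ are the partial products of a sequence of admissible elements. If these elements belong to a finite set, then $\xi=\lim w_ko$ satisfies
\begin{equation}\label{eq:speed}
\slo(\xi)=\liminf_k\frac{\|w_k\|}{|w_k|},\qquad \sh(\xi)=\limsup_k\frac{\|w_k\|}{|w_k|}.
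\end{equation}

The next statement is the usual extension lemma (compare \cite{Ya}), with the connecting elements taken in $N$.

\begin{lema}\label{lem:star}
There is a finite set $\mathcal F\subset N$ such that, for all but finitely many $\gamma\in\Gamma$, some element $\gamma^*=f\gamma f'$ with $f,f'\in\mathcal F$ is admissible.
\end{lema}

\begin{proof}
The group $N$ is non-elementary with limit set $\Lambda$, so the pairs of fixed points of its loxodromic elements are dense in $\Lambda\times\Lambda$. Take two such elements with attracting points in $U^+$ and distinct repelling points. After replacing them by high powers, every point of the closed ball is sent by one of them into a fixed compact set $K^+\subset U^+$. Do the same for $U^-$, and let $\mathcal F$ consist of these four elements and their inverses.

Given $\gamma$, choose $f,f'\in\mathcal F$ with $f\gamma o\in K^+$ and $(f')^{-1}\gamma^{-1}o\in K^-$. The points $\gamma^*o$ and $(\gamma^*)^{-1}o$ are at bounded hyperbolic distance from these two points. The Euclidean distances therefore tend to zero as $|\gamma|\to\infty$, which proves the lemma.
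\end{proof}

We fix a choice of $\gamma^*$. The map $\gamma\mapsto\gamma^*$ preserves cosets of $N$, changes $|\gamma|$ by a bounded amount, and has fibres of bounded size. We also fix an admissible element $n_0\in N$.

\section{Proof of Theorem \ref{thm:main}}

For $T>0$ and $q\ge0$ put
\[
A_T:=\{\gamma\in\Gamma:\big||\gamma|-T\big|\le2R+1\},\qquad Z_T(q):=\sum_{\gamma\in A_T}e^{-q\|\gamma\|}.
\]
Then
\begin{equation}\label{eq:shell}
P(q)=\limsup_{T\to\infty}\frac{\log Z_T(q)}{T},\qquad
\delta_N=\limsup_{T\to\infty}\frac{\log\#(A_T\cap N)}{T}.
\end{equation}
These upper limits do not change if $T$ is required to avoid a countable set. We always take $T$ so large that $\gamma^*$ is defined on $A_T$. Choose $c\ge2R+1$, independent of $T$, with $\big||\gamma^*|-T\big|\le c$ on $A_T$. We begin with the upper bounds.

\begin{lema}\label{lem:upper}
For all $\alpha\ge0$ we have $\dim_HS(\alpha)\le D(\alpha)\le\delta_N+\alpha\delta_G/2$.
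\end{lema}

\begin{proof}
Let $\alpha'>\alpha$, $q\ge0$ and $s>P(q)$. If $\xi\in S(\alpha)$, the ray $[o,\xi)$ passes within $R$ of infinitely many points $\gamma o$ with $\|\gamma\|\le\alpha'|\gamma|$. For a given $\gamma$, the endpoints of such rays form a set of diameter $O(e^{-|\gamma|})$. Since
\[
\sum_{\|\gamma\|\le\alpha'|\gamma|}e^{-(s+q\alpha')|\gamma|}\le\sum_{\gamma\in\Gamma}e^{-s|\gamma|-q\|\gamma\|}<\infty,
\]
we get $\dim_HS(\alpha)\le s+q\alpha'$. This proves the first inequality.

For the second, it is enough to show that $P(q)\le\delta_N$ when $2q>\delta_G$. Regard the elements of $G$ as cosets. By the Cauchy--Schwarz inequality,
\[
Z_T(q)^2\le\Big(\sum_{g\in G}e^{-2q\|g\|}\Big)\Big(\sum_{g\in G}\#(A_T\cap g)^2\Big).
\]
The first factor is finite. The second counts pairs $\gamma_1,\gamma_2\in A_T$ in the same coset. To such a pair associate $n=\gamma_1^*(\gamma_2^{-1})^*\in N$, which has $|n|\le2T+2c$. The point $\gamma_1^*o$ is within $C$ of $[o,no]$, at distance between $T-c$ and $T+c$ from $o$. So each $n$ comes from a bounded number of pairs, and the second factor is at most $e^{2T(\delta_N+o(1))}$.
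\end{proof}

The lower bounds come from random products of elements of $A_T$.

\begin{lema}\label{lem:mass}
There is $K\ge1$, independent of $T$, with the following property. Fix integers $e_i\ge0$, let $(\gamma_i)_{i\ge1}$ be a random sequence in $A_T$, and put
\begin{equation}\label{eq:word}
w_k:=\gamma_1^*n_0^{e_1}\cdots\gamma_k^*n_0^{e_k},\qquad\xi:=\lim_kw_ko .
\end{equation}
Denote by $\Prob[\gamma_1,\dots,\gamma_k]$ the probability of a cylinder. Suppose that, almost surely,
\[
\liminf_k-\frac1k\log\Prob[\gamma_1,\dots,\gamma_k]\ge H\quad\text{and}\quad\limsup_k\frac{|w_k|}k\le\tau .
\]
Then every set which almost surely contains $\xi$ has dimension at least $(H-\log K)/\tau$.
\end{lema}

\begin{proof}
Given $\eps>0$, there are $k_0$ and an event $Y$ of positive probability on which
\[
\Prob[\gamma_1,\dots,\gamma_k]\le e^{-k(H-\eps)}\quad\text{and}\quad|w_k|\le k(\tau+\eps)\qquad\text{for all }k\ge k_0 .
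\]
Let $k\ge k_0$, let $B$ be a subset of the sphere of diameter at most $e^{-k(\tau+\eps)}$, and fix $\zeta\in B$. Consider a sequence in $Y$ with $\xi\in B$. The rays to $\xi$ and $\zeta$ stay at bounded distance up to time $k(\tau+\eps)$. By Lemma~\ref{lem:chain}, the points $w_{i-1}o$ and $w_{i-1}\gamma_i^*o$, for $i\le k$, lie within a constant distance of $[o,\zeta)$. This constant does not depend on $T$.

The distance between these two points is between $T-c$ and $T+c$. Hence, once $w_{i-1}$ is known, the second point lies in one of two given balls of bounded radius. This leaves at most $K$ choices for $\gamma_i$, with $K$ independent of $T$, and $\gamma_i$ determines $w_i$. Therefore
\[
\Prob(Y\cap\{\xi\in B\})\le K^ke^{-k(H-\eps)} .
\]
Apply the mass distribution principle and let $\eps\to0$.
\end{proof}

\begin{defi}
A \emph{$T$-process} is a stationary ergodic sequence $(\gamma_i)_{i\in\Z}$ with values in $A_T$. Its \emph{entropy} is its entropy per letter. Its \emph{rate} is the almost sure limit of $\|\gamma_1\cdots\gamma_k\|/k$.
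\end{defi}

The rate exists by Kingman's theorem and is at most $\Ex\|\gamma_1\|$. The next lemma is the central step. It converts a process into an invariant measure whose drift can be prescribed exactly.

\begin{lema}\label{lem:realise}
Suppose there is a $T$-process of entropy $H$ and rate $\beta$. Then for every $\tau\ge T+c$ there is $\mu\in\M_e$ with
\[
\ell(\mu)=\frac\beta\tau\qquad\text{and}\qquad h(\mu)\ge\frac{H-\log K}\tau .
\]
\end{lema}

\begin{proof}
Let $(u_i)_{i\in\Z}$ be independent uniform variables on $[0,1)$, independent of $(\gamma_i)$. The joint process $\omega=(\gamma_i,u_i)_{i\in\Z}$ is ergodic for the shift $\sigma$. For $r\ge0$ put $e_i=\lfloor r+u_i\rfloor$, which has mean $r$, and define $w_k$ and $\xi$ by \eqref{eq:word}. By Kingman's theorem, $|w_k|/k$ converges almost surely to a constant $\tau(r)$.

We have $\tau(0)\le T+c$, while \eqref{eq:add} gives $\tau(r)\ge r(L_0-2C)$. Again by \eqref{eq:add}, inserting one copy of $n_0$ into a product of admissible elements changes its length by at most $|n_0|+4C$. Since $e_i$ is monotone in $r$, it follows that
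\[
|\tau(r)-\tau(r')|\le(|n_0|+4C)\,|r-r'| .
\]
So we can choose $r$ with $\tau(r)=\tau$. The elements $w_k$ and $\gamma_1\cdots\gamma_k$ lie in the same coset of $N$. By \eqref{eq:speed}, almost surely $\xi\in J(\beta/\tau)$.

The bi-infinite product determines a geodesic line with endpoints in $\Lambda$, the forward one being $\xi$. Let $v(\omega)$ be its tangent vector on the horosphere centred at $\xi$ through $o$. Then
\[
g_{\rho(\omega)}v(\omega)=w_1v(\sigma\omega),\qquad\text{where }\rho(\omega)=\lim_k\big(d(o,w_ko)-d(w_1o,w_ko)\big).
\]
The function $\rho$ is bounded, and $\rho\ge L_0-2C>0$. Thus the suspension flow over $\sigma$ with roof $\rho$ maps equivariantly to $\Omega$. Let $\mu\in\M_e$ be the image of the normalised suspension measure.

Being generic for $\mu$, and satisfying $\phi_t/t\to\ell(\mu)$, are flow-invariant properties of full $\mu$-measure. They therefore hold for the projection of almost every $v(\omega)$. Hence $\ell(\mu)=\beta/\tau$, and $\mu$ is almost surely an empirical limit of $\xi$.

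Finally, fix a typical sequence $(u_i)$. By the Shannon--McMillan--Breiman theorem and Lemma~\ref{lem:mass}, the points with empirical limit $\mu$ form a set of dimension at least $(H-\log K)/\tau$. By Lemma~\ref{lem:bowen}(b), this dimension is at most $h(\mu)$.
\end{proof}

We also need to go in the other direction.

\begin{lema}\label{lem:code}
Let $\mu\in\M_e$. For all large $T$ outside a countable set, there is a $T$-process with entropy at least $Th(\mu)$, rate $T\ell(\mu)$, and $\Ex\|\gamma_1\|\le\int\phi_T\,{\rm d}\mu+2R$.
\end{lema}

\begin{proof}
The map $g_T$ is ergodic for all but countably many $T$. Let $\Delta$ be a Borel fundamental domain for $\Gamma$ in the convex hull of $\Lambda$, all of whose points are within $R$ of $o$. Lift $v\in\Omega$ so that $\tilde v(0)\in\Delta$, and define $\gamma(v)\in A_T$ by $\tilde v(T)\in\gamma(v)\Delta$. Under $\mu$, the sequence $\gamma_i=\gamma(g_{(i-1)T}v)$ is a $T$-process. Since $\tilde v(kT)\in\gamma_1\cdots\gamma_k\Delta$, we have
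\[
\big|\,\|\gamma_1\cdots\gamma_k\|-\phi_{kT}(v)\big|\le2R .
\]
This gives the last two assertions.

Let $H$ be the entropy of the process and let $\eps>0$. For almost every $v$ and all large $k$, the word $(\gamma_1,\dots,\gamma_k)$ has probability at least $e^{-k(H+\eps)}$. There are at most $e^{k(H+\eps)}$ such words, and each confines the forward endpoint of $\tilde v$ to a set of diameter $O(e^{-kT})$. So almost all these endpoints lie in a set of dimension at most $(H+\eps)/T$. Lemma~\ref{lem:bowen}(a) gives $H\ge Th(\mu)$.
\end{proof}

We can now prove the variational principle. Set
\begin{align*}
V(\alpha)&:=\sup\{h(\mu):\mu\in\M,\ \ell(\mu)\le\alpha\},\\
E(\alpha)&:=\sup\{h(\mu):\mu\in\M_e,\ \ell(\mu)\le\alpha\}.
\end{align*}

\begin{lema}\label{lem:cvp}
For all $\alpha\ge0$ we have $E(\alpha)=V(\alpha)=\dim_HS(\alpha)=D(\alpha)$. The common value at $\alpha=0$ is $\delta_N$.
\end{lema}

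\begin{proof}
By Lemmas~\ref{lem:bowen}(a) and \ref{lem:upper},
\begin{equation}\label{eq:easy}
E(\alpha)\le\dim_HS(\alpha)\le D(\alpha).
\end{equation}
Independent letters, uniformly distributed on $A_T\cap N$, form a $T$-process of rate zero. Lemma~\ref{lem:realise} and \eqref{eq:shell} then give $E(0)\ge\delta_N$.

Next fix $q\ge0$ and take independent letters with law $e^{-q\|\gamma\|}/Z_T(q)$ on $A_T$. The entropy $H$ and rate $\beta$ of this process satisfy
\[
H-q\beta\ge H-q\,\Ex\|\gamma_1\|=\log Z_T(q).
\]
Lemma~\ref{lem:realise}, with $\tau=T+c$, shows that
\begin{equation}\label{eq:vp}
\sup_{\mu\in\M}\big(h(\mu)-q\ell(\mu)\big)\ge P(q).
\end{equation}

The function $V$ is finite, concave and non-decreasing on $[0,\infty)$. At a point $\alpha>0$ it has a supporting line of some slope $q\ge0$. For every $\mu\in\M$,
\[
h(\mu)\le V(\ell(\mu))\le V(\alpha)+q(\ell(\mu)-\alpha).
\]
By \eqref{eq:vp}, this gives $D(\alpha)\le P(q)+q\alpha\le V(\alpha)$.

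We now show that $V(\alpha)\le E(\alpha)$ for $\alpha>0$. Let $\ell(\mu)\le\alpha$. By the ergodic decomposition, the point $(\ell(\mu),h(\mu))$ of the plane is a finite convex combination of points $(\ell(\mu_j),h(\mu_j))$ with $\mu_j\in\M_e$. Apply Lemma~\ref{lem:code} to all the $\mu_j$ with the same $T$. Form the same convex combination of the laws of their first letters, and take independent letters with this law. By concavity of Shannon entropy, the resulting process has entropy at least $Th(\mu)$. Its rate $\beta$ is at most $\alpha T+o(T)$. Apply Lemma~\ref{lem:realise} with
\[
\tau=\max\{T+c,\beta/\alpha\}=T+o(T).
\]
We obtain ergodic measures of drift at most $\alpha$ and entropy at least $h(\mu)-o(1)$, as required. Together with \eqref{eq:easy}, this proves the lemma for $\alpha>0$.

Finally, for every $\alpha>0$,
\[
\delta_N\le E(0)\le V(0)\le V(\alpha)=D(\alpha)\le\delta_N+\alpha\delta_G/2 .
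\]
So $E(0)=V(0)=\delta_N$. The case $\alpha=0$ follows from \eqref{eq:easy} and Lemma~\ref{lem:upper}.
\end{proof}

This proves part (1). The function $D=V$ is concave and non-decreasing, and it is continuous at $0$ by Lemma~\ref{lem:upper}. It equals $\delta_\Gamma$ on $[\ell_0,\infty)$ because $m$ has maximal entropy. Corollary~\ref{cor:gap} now follows from Lemma~\ref{lem:upper}, the second inequality being the case $\alpha=\ell_0$. The next lemma is part (2).

\begin{lema}
If $\alpha\in[0,\ell_0]$, then $\dim_H\{\sh=\alpha\}=D(\alpha)$.
\end{lema}

\begin{proof}
The set lies in $S(\alpha)$, so only the lower bound is needed. At $\alpha=0$ and $\alpha=\ell_0$ it follows from Lemmas~\ref{lem:bowen}(a) and \ref{lem:cvp}.

Let $0<\alpha'<\alpha<\ell_0$, and let $\nu\in\M_e$ have $\ell(\nu)\le\alpha'$. For a large $T$ we use two independent supplies of letters. The \emph{fast} supply is the process given by Lemma~\ref{lem:code} for $m$. The \emph{slow} supply consists of independent letters, each distributed as the first letter of the process given by that lemma for $\nu$. Both supplies have entropy at least $Th(\nu)$. Let $b$ be the mean of $\|\gamma\|$ for a slow letter. If $T$ is large, then
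\begin{equation}\label{eq:feedback}
b<\alpha(T-c-2C)\qquad\text{and}\qquad T\ell_0>\alpha(T+c).
\end{equation}

Start with $w_0=1$. If $\|w_k\|\le\alpha|w_k|$, let $\gamma_{k+1}$ be the first unused fast letter. Otherwise let it be the first unused slow letter. Put $w_{k+1}=w_k\gamma_{k+1}^*$ and $\xi=\lim w_ko$.

Almost surely, slow letters are used infinitely often. Otherwise $\|w_k\|/k\to T\ell_0$ while $|w_k|\le k(T+c)$, and by \eqref{eq:feedback} the rule would call for a slow letter. Hence $\sh(\xi)\ge\alpha$.

Given $k$, let $j\le k$ be the last index with $\|w_j\|\le\alpha|w_j|$. The letters $\gamma_{j+2},\dots,\gamma_k$ are consecutive slow letters. The strong law of large numbers gives
\[
\|w_k\|\le\alpha|w_j|+b(k-j)+o(k),
\]
while $|w_k|\ge|w_j|+(T-c-2C)(k-j)$ by \eqref{eq:add}. So $\|w_k\|\le\alpha|w_k|+o(k)$, and $\sh(\xi)=\alpha$ almost surely.

The supply used at each step is determined by the previous letters. Thus $\Prob[\gamma_1,\dots,\gamma_k]$ is the product of the probabilities of two cylinders, one for each supply, whose lengths add up to $k$. By the Shannon--McMillan--Breiman theorem, Lemma~\ref{lem:mass} applies with $e_i=0$, $H=Th(\nu)$ and $\tau=T+c$. Letting $T\to\infty$ gives $\dim_H\{\sh=\alpha\}\ge h(\nu)$. Take the supremum over $\nu$, and let $\alpha'\to\alpha$.
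\end{proof}

For part (3) we slow down a given measure by means of loops which themselves carry entropy.

\begin{lema}\label{lem:slow}
Let $\mu\in\M_e$ and $\theta\in(0,1)$. Then
\[
\sup\{h(\nu):\nu\in\M_e,\ \ell(\nu)=\theta\ell(\mu)\}\ge\theta h(\mu)+(1-\theta)\delta_N .
\]
\end{lema}

\begin{proof}
Fix $\theta'\in(\theta,1)$ and $\eps>0$. Take a large $T$ for which Lemma~\ref{lem:code} applies to $\mu$ and $\#(A_T\cap N)\ge e^{T(\delta_N-\eps)}$. At each step toss an independent coin. With probability $\theta'$ write the next letter of the process associated to $\mu$. Otherwise write an independent uniform element of $A_T\cap N$.

The new sequence is stationary. It is ergodic because a skew product in which an ergodic map or the identity is applied according to independent coin tosses is ergodic \cite{Ka}. The inserted letters are trivial in $G$, so the rate is exactly $\theta'T\ell(\mu)$. Conditioning on the coins shows that the entropy is at least
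\[
T\big(\theta'h(\mu)+(1-\theta')(\delta_N-\eps)\big).
\]
Apply Lemma~\ref{lem:realise} with $\tau=\theta'T/\theta$, which exceeds $T+c$ for large $T$. The resulting measure has drift $\theta\ell(\mu)$. Let $T\to\infty$, then $\eps\to0$ and $\theta'\to\theta$.
\end{proof}

To prove part (3), it is enough to find ergodic measures of drift exactly $\alpha$ whose entropies approach $D(\alpha)$. Indeed, Lemma~\ref{lem:bowen}(a) and the inclusion $J(\alpha)\subset S(\alpha)$ then give both equalities. For $\alpha=0$ such measures are given by Lemma~\ref{lem:cvp}, and for $\alpha=\ell_0$ we take $m$.

Let $0<\alpha<\ell_0$. If $G$ is amenable, then $\delta_N=\delta_\Gamma$ by \cite{Ro}, and we apply Lemma~\ref{lem:slow} to $m$ with $\theta=\alpha/\ell_0$. Suppose instead that $D(\alpha)<\delta_\Gamma$. By concavity, $D(\alpha')>D(\alpha)$ for every $\alpha'>\alpha$. So there is $\mu\in\M_e$ with $\ell(\mu)\le\alpha'$ and $h(\mu)>D(\alpha)$, and part (1) forces $\ell(\mu)>\alpha$. By Lemma~\ref{lem:slow} with $\theta=\alpha/\ell(\mu)$, the entropies of ergodic measures of drift $\alpha$ have supremum at least $(\alpha/\alpha')D(\alpha)$. Letting $\alpha'\to\alpha$ finishes the proof of Theorem~\ref{thm:main}.

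\begin{proof}[Proof of Corollary \ref{cor:linear}]
Since $G$ is infinite, there are $\gamma_k\in\Gamma$ with $\|\gamma_k\|=|\gamma_k|\to\infty$. By Lemma~\ref{lem:chain}, the axis of $\gamma_k^*$ passes within $C$ of $o$ and of $\gamma_k^*o$. This gives $v_k\in\Omega$ and $t_k\to\infty$ with $\phi_{t_k}(v_k)\ge t_k-O(1)$. By Lemma~\ref{lem:usc} there is an invariant measure of drift $1$, and hence an ergodic one.

Applying Lemma~\ref{lem:slow} to this measure gives $\dim_HJ(\alpha)\ge(1-\alpha)\delta_N$ for $0<\alpha<1$. The case $\alpha=0$ follows from $E(0)=\delta_N$. If $\ell_0>0$, then $\dim_HJ(\ell_0)=\delta_\Gamma$. If $\ell_0=0$, then $\delta_N=D(0)=\delta_\Gamma$, and we let $\alpha\to0$.
\end{proof}

\section{Spectra not determined by invariant measures}

We turn to the fast sets, and assume that $G$ is infinite. For $\alpha\in[0,1]$, the two natural candidates for $\dim_HF(\alpha)$ are
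\begin{align*}
V^+(\alpha)&:=\sup\{h(\mu):\mu\in\M,\ \ell(\mu)\ge\alpha\},\\
E^+(\alpha)&:=\sup\{h(\mu):\mu\in\M_e,\ \ell(\mu)\ge\alpha\}.
\end{align*}
The following statement is the counterpart in our setting of the results of \cite{FH}. We include the short proof.

\begin{prop}\label{prop:fast}
We have $E^+(\alpha)\le\dim_HF(\alpha)\le V^+(\alpha)$. The three numbers are equal, except possibly when $\alpha\in(\ell_0,1)$ and $V^+$ is affine near $\alpha$.
\end{prop}

\begin{proof}
The lower bound is Lemma~\ref{lem:bowen}(a). By Lemma~\ref{lem:usc}, every empirical limit of a point of $F(\alpha)$ has drift at least $\alpha$, so Lemma~\ref{lem:bowen}(b) gives the upper bound. For $\alpha\le\ell_0$ all three numbers equal $\delta_\Gamma$.

Let $\alpha>\ell_0$. By upper semicontinuity, $V^+(\alpha)$ is attained by some $\mu$, and $V^+(\alpha)<\delta_\Gamma$ because $\mu\ne m$. The concave function $V^+$ is therefore strictly decreasing on $[\ell_0,1]$, and $\ell(\mu)=\alpha$. The ergodic components $\mu_v$ of $\mu$ satisfy
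\[
V^+(\alpha)=\int h(\mu_v)\,{\rm d}\mu(v)\le\int V^+(\ell(\mu_v))\,{\rm d}\mu(v)\le V^+(\alpha).
\]
So equality holds in Jensen's inequality. Outside the excepted case, this forces $\ell(\mu_v)=\alpha$ almost everywhere, and then $E^+(\alpha)=V^+(\alpha)$.
\end{proof}

The exception is real, and neither candidate is correct in general. From now on a subscript indicates the normal subgroup that defines the cover.

\begin{teo}\label{thm:example}
There are a Fuchsian Schottky group $\Gamma$ and non-trivial normal subgroups $N'\subset N$ of infinite index such that:
\begin{enumerate}
\item $\ell_{N'}(\mu)=\ell_N(\mu)$ for every $\mu\in\M$;
\item $\dim_HF_{N'}(\alpha)\ge\dim_HF_N(\alpha)+\delta_\Gamma/200$ for every $\alpha\in[3/4,7/8]$.
\end{enumerate}
In particular, the two covers have the same functions $E^+$ and $V^+$, and on this interval
\[
E^+(\alpha)\le\dim_HF_N(\alpha)<\dim_HF_{N'}(\alpha)\le V^+(\alpha).
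\]
\end{teo}

In the first deck group, two kinds of letters act on separate sets of counters, which can be operated simultaneously. The distances that they produce combine as a maximum. In the second, a long detour makes both kinds act on the same counter, and the distances add. Each counter of the second type has finite capacity, so longer and longer detours are needed. The second group is a diagonal product, a device used to prescribe other asymptotic invariants in \cite{KP,BZ}.

\subsection{The groups}
Fix a large integer $p$ and put $\lambda=20\log p$. Let $\Gamma$ be the free group on the following letters:
\begin{itemize}
\item a set $\mathcal A$ of $p^{20}$ letters and a set $\mathcal B$ of $p^{19}$ letters;
\item the $27$ \emph{auxiliary} letters $t_1$, $t_2$ and $c_{ij}$, where $-2\le i,j\le2$.
\end{itemize}

We let these generators act on $\Hy^2$ as translations of length $L$ along distinct geodesics through $o$. For distinct letters or inverse letters $s$ and $s'$, the product $(so|s'o)_o$ is bounded independently of $L$. In this section, $C$ denotes the constant that Lemma~\ref{lem:chain} gives for this bound. For large $L$, every reduced word $w$ of $n$ letters satisfies
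\begin{equation}\label{eq:schottky}
Ln/\kappa\le|w|\le Ln,\qquad\text{where }\kappa:=\frac L{L-2C}.
\end{equation}
So $\Gamma$ is a Schottky group, and $\kappa\to1$ as $L\to\infty$. Counting words gives
\begin{equation}\label{eq:delta}
\delta_\Gamma\le\kappa(\lambda+\log6)/L .
\end{equation}

Points of $\Lambda$ correspond to infinite reduced words. If two such words agree in exactly the first $n$ letters, the distance between the points lies between constant multiples of $e^{-Ln}$ and $e^{-Ln/\kappa}$. For a normal subgroup $N$, let $\operatorname{len}_N(w)$ be the least number of letters of a word in $wN$. If $\xi|_n$ denotes the prefix of length $n$ of $\xi$, then \eqref{eq:schottky} gives
\begin{equation}\label{eq:compare}
\kappa^{-1}\,\slo_N(\xi)\le\liminf_n\frac{\operatorname{len}_N(\xi|_n)}n\le\kappa\,\slo_N(\xi).
\end{equation}

Let $Q$ be the free group on $t_1,t_2$. Suppose that $Q$ acts on a set $X$ with two distinct marked points $x_1,x_2$, and let $Z$ be $\Z$ or a finite quotient of it. Write $Z^{(X)}$ for the group of finitely supported functions from $X$ to $Z$, whose values we call \emph{counters}. We define a homomorphism $\Gamma\to Z^{(X)}\rtimes Q$ by
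\[
t_1\mapsto(0,t_1),\qquad t_2\mapsto(0,t_2),\qquad c_{ij}\mapsto(i\mathbf 1_{x_1}+j\mathbf 1_{x_2},1).
\]
Every letter of $\mathcal A$ has the same image as $c_{1,0}$, and every letter of $\mathcal B$ the same image as $c_{0,2}$. Thus, when a word is read from left to right, $c_{ij}$ adds $i$ to the counter at $ux_1$ and $j$ to the counter at $ux_2$. Here $u\in Q$ is the product of the letters $t_1^{\pm1},t_2^{\pm1}$ read so far. We use two families of data.
\begin{itemize}
\item $X_\infty$ is the disjoint union of two copies of $\Z$. The letter $t_i$ shifts the $i$-th copy by one and fixes the other copy, and $x_i$ is the origin of the $i$-th copy. We take $Z=\Z$ and call the homomorphism $\pi_\infty$.
\item For $k\ge1$, $X_k$ is the union of two cycles of length $2\cdot3^k$ with exactly one common point $*$. The letter $t_i$ rotates the $i$-th cycle by one step and fixes all other points, and $x_i$ is the point opposite to $*$ on that cycle. We take $Z=\Z/(4T_{k+1}+1)\Z$, where
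\[
T_k:=\sum_{j=1}^kj!\,(4^j+4\cdot3^j),
\]
and call the homomorphism $\pi_k$.
\end{itemize}
Finally, set
\[
N:=\ker\pi_\infty,\qquad N_k:=N\cap\bigcap_{j\ge k}\ker\pi_j,\qquad N':=N_1 .
\]
These are normal subgroups of infinite index. They are non-trivial, since they contain $a^{-1}a'$ for all $a,a'\in\mathcal A$.

\subsection{The drifts}
We first prove part (1) of the theorem.

\begin{lema}\label{lem:same}
For every $\mu\in\M$ we have $\ell_{N'}(\mu)=\ell_N(\mu)$.
\end{lema}

\begin{proof}
Elements of $N$ have trivial image in $Q$. So $N_k/N'$ embeds in the product of the groups of counters on $X_1,\dots,X_{k-1}$, and it is finite. It follows that $\|\gamma\|_{N'}-\|\gamma\|_{N_k}$ is bounded on $\Gamma$ for each $k$. Hence $\ell_{N'}=\ell_{N_k}$.

Let $w\in N$ have fewer than $3^k$ letters, and let $j\ge k$. A word in $t_1,t_2$ of that length cannot move $x_1$ or $x_2$ as far as $*$ in $X_j$. So it moves $x_i$ along the $i$-th cycle by the exponent sum of $t_i$, just as in $X_\infty$. Since the counters of $\pi_\infty(w)$ vanish, so do those of $\pi_j(w)$. Thus $N$ is the increasing union of the $N_k$, and $\phi_{t,N_k}$ decreases pointwise to $\phi_{t,N}$. For every $t>0$,
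\[
\ell_N(\mu)\le\ell_{N'}(\mu)=\ell_{N_k}(\mu)\le\frac1t\int\phi_{t,N_k}\,{\rm d}\mu\ \xrightarrow[k\to\infty]{}\ \frac1t\int\phi_{t,N}\,{\rm d}\mu .
\]
Now let $t\to\infty$.
\end{proof}

\subsection{The spectra}
The upper bound for the first cover rests on the following estimate.

\begin{lema}\label{lem:parallel}
Suppose that, counting inverses, the word $w$ has $n_A$ letters from $\mathcal A$, $n_B$ letters from $\mathcal B$ and $n_*$ auxiliary letters. Then
\[
\operatorname{len}_N(w)\le\max\{n_A/2,\,n_B\}+4n_*+1 .
\]
\end{lema}

\begin{proof}
Write $n_*=n_c+n_t$, according to the two kinds of auxiliary letters. The letters $t_1^{\pm1}$ cut $w$ into at most $n_t+1$ pieces. Within one piece, all changes on the first copy of $\Z$ affect the same counter. If their sum is $e$, they can be replaced by $\lceil|e|/2\rceil$ additions of integers in $[-2,2]$.

So the counters on the first copy are produced by a list of instructions, consisting of the letters $t_1^{\pm1}$ of $w$ and at most $n_A/2+n_c+(n_t+1)/2$ such additions. The counters on the second copy are produced by a list consisting of the letters $t_2^{\pm1}$ of $w$ and at most $n_B+n_c$ such additions.

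Append additions of zero until the two lists contain the same number of additions. Merge the lists, preserving the order in each, so that their $j$-th additions are performed together by one auxiliary letter, for every $j$. Since $t_i$ acts only on the $i$-th copy, the resulting word $w'$ produces the same counters as $w$. Its length is at most
\[
\max\{n_A/2,n_B\}+n_c+(n_t+1)/2+n_t .
\]
Let $u$ and $u'$ be the images of $w$ and $w'$ in $Q$. Each has length at most $n_t$. The word $w'(u')^{-1}u$ has the same image as $w$ under $\pi_\infty$, and its length satisfies the stated bound.
\end{proof}

In the next two lemmas, $\alpha\in[3/4,7/8]$ and $L$ is so large that $\kappa^2\le15/14$.

\begin{lema}\label{lem:small}
We have
\[
\dim_HF_N(\alpha)\le\frac\kappa L\Big(\lambda\Big(1-\frac\alpha{20\kappa^2}\Big)+\log58\Big).
\]
\end{lema}

\begin{proof}
Put $\alpha'=\alpha/\kappa^2\in[7/10,1]$, and let $\xi\in F_N(\alpha)$. Let $x,y,z$ be the proportions in $\xi|_n$ of letters from $\mathcal A$, letters from $\mathcal B$ and auxiliary letters. By \eqref{eq:compare} and Lemma~\ref{lem:parallel}, for all large $n$,
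\[
\max\{x/2,y\}+4z\ge\alpha' .
\]
If $y+4z\ge\alpha'$, then $y/20+z\ge\alpha'/20$. If $x/2+4z\ge\alpha'$, then $z\ge(\alpha'-1/2)/4\ge1/20$, and the same inequality holds.

A word is specified in two steps. We first choose, at each position, one of the $54$ auxiliary letters and inverses, or one of the four classes $\mathcal A^{\pm1}$, $\mathcal B^{\pm1}$. We then choose the letters within these classes, which can be done in
\[
e^{\lambda n(x+19y/20)}=e^{\lambda n(1-y/20-z)}
\]
ways. So, for all large $n$, the prefix $\xi|_n$ belongs to a fixed set of at most $58^ne^{\lambda n(1-\alpha'/20)}$ words. Each of these words determines a subset of $\Lambda$ of diameter $O(e^{-Ln/\kappa})$, and the bound follows.
\end{proof}

\begin{lema}\label{lem:large}
We have
\[
\dim_HF_{N'}(\alpha)\ge\frac\lambda L\Big(1-\frac{2\kappa\alpha-1}{20}\Big).
\]
\end{lema}

\begin{proof}
Put $y=2\kappa\alpha-1\in[1/2,1)$ and $u_k=t_1^{3^k}t_2^{3^k}$. If $j\le k$, then $3^k$ is an odd multiple of $3^j$. Hence
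\begin{equation}\label{eq:detour}
u_kx_2=t_1^{3^k}(*)=x_1\qquad\text{in }X_j,\text{ for all }j\le k .
\end{equation}
A \emph{block of level $k$} is a word $A\,u_k\,B\,u_k^{-1}$, where $A$ is a positive word in $\mathcal A$ of length $4^k-\lfloor y4^k\rfloor$, and $B$ is a positive word in $\mathcal B$ of length $\lfloor y4^k\rfloor$. Let $Y\subset\Lambda$ consist of the infinite words formed by $1!$ blocks of level $1$, then $2!$ blocks of level $2$, and so on. These words are reduced, and level $k$ ends at position $T_k$.

The length of a block is negligible compared with its position, and the proportion of auxiliary letters in it tends to zero. So, for $\xi\in Y$, the prefix $\xi|_n$ contains $n_A=(1-y+o(1))n$ letters from $\mathcal A$ and $n_B=(y+o(1))n$ letters from $\mathcal B$.

Let $T_k<n\le T_{k+1}$, and follow the counter at $x_1\in X_k$ while reading $\xi|_n$, without reducing its value modulo $4T_{k+1}+1$. Every letter from $\mathcal A$ adds $1$ to it. By \eqref{eq:detour}, every letter from $\mathcal B$ in a block of level at least $k$ adds $2$. No letter decreases it. Since $T_{k-1}/T_k\to0$, its final value $e$ satisfies
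\[
2n\ge e\ge n_A+2n_B-2T_{k-1}=(1+y+o(1))n .
\]

Now take a shortest word in the coset $\xi|_nN'$, of length $n'\le n$. One letter changes a given counter by at most $2$, because $ux_1\ne ux_2$ for all $u\in Q$. So this word produces an integer $e'$ at $x_1$ with $|e'|\le2n'$. The integers $e$ and $e'$ are congruent modulo $4T_{k+1}+1$, and both lie in $[-2T_{k+1},2T_{k+1}]$. Hence $e'=e$ and $n'\ge e/2$. It follows that
\[
\liminf_n\frac{\operatorname{len}_{N'}(\xi|_n)}n\ge\frac{1+y}2=\kappa\alpha,
\]
and \eqref{eq:compare} gives $Y\subset F_{N'}(\alpha)$.

Choose the letters from $\mathcal A$ and $\mathcal B$ independently and uniformly. Each prefix of length $n$ of a point of $Y$ then has probability $e^{-\lambda n(1-y/20+o(1))}$. Points with different prefixes of length $n$ are at distance at least a constant multiple of $e^{-Ln}$. The mass distribution principle gives $\dim_HY\ge\lambda(1-y/20)/L$.
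\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Part (1) is Lemma~\ref{lem:same}. For part (2), choose $p$ so large that
\[
\frac\lambda{160}-\log58>\frac{\lambda+\log6}{200}.
\]
By Lemmas~\ref{lem:small} and \ref{lem:large}, as $L\to\infty$,
\[
L\big(\dim_HF_{N'}(\alpha)-\dim_HF_N(\alpha)\big)\ge\frac{\lambda(1-\alpha)}{20}-\log58-o(1),
\]
uniformly in $\alpha\in[3/4,7/8]$. On this interval $(1-\alpha)/20\ge1/160$. Comparing with \eqref{eq:delta} proves (2) for all large $L$. The last assertion follows from (1), (2) and Proposition~\ref{prop:fast}.
\end{proof}

\end{document}
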